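\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\ord}{ord}

\title{The error term in Kolchin's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that Roth's theorem with $\varepsilon =0$ is false for power series which satisfy algebraic differential equations in characteristic zero.
The counterexample is the Rogers--Ramanujan continued fraction.
Its order of contact with a rational function of degree $n\geq 1$ is at most $2n+\lceil \sqrt{n}\, \rceil$, and this bound is attained infinitely often.
We also obtain counterexamples to the corresponding statements for linear forms.
\end{abstract}

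\maketitle

\section{Introduction}
Kolchin \cite{Kolchin} extended Liouville's inequality to power series which satisfy algebraic differential equations, and asked for an improvement comparable to Roth's theorem.
Such an improvement was obtained by Uchiyama \cite{Uchiyama} for algebraic series, and by D.~V.~and G.~V.~Chudnovsky \cite{Chudnovsky} and Osgood \cite{Osgood2} for solutions of linear differential equations.

We denote by $\ord$ the order of vanishing at the origin on $\mathbb{C}((q))$.
The {\itshape height} of a rational function $R=P/Q$, where $P,Q\in \mathbb{C}[q]$ are coprime, is
$$h(R)=\max (\deg P,\deg Q).$$
A series $f\in \mathbb{C}[[q]]$ is called {\itshape differentially algebraic} if $f,f',\ldots ,f^{(s)}$ are algebraically dependent over $\mathbb{C}(q)$ for some $s\geq 0$.
{\itshape Kolchin's problem} asks whether such a series, if it is not rational, satisfies
\begin{equation}\label{Roth}
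\ord (f-R)\leq (2+\varepsilon )h(R)+C(f,\varepsilon )\quad \mbox{for all } R\in \mathbb{C}(q)
\end{equation}
whenever $\varepsilon >0$.

For function fields of characteristic zero, it is reasonable to ask for more, namely for
\begin{equation}\label{strong}
\ord (f-R)\leq 2h(R)+C(f)\quad \mbox{for all } R\in \mathbb{C}(q).
\end{equation}
This says that the partial quotients of $f(1/z)$ have bounded degree.
Kolchin's inequality gives (\ref{strong}) for non-rational solutions of Riccati equations (see also Osgood \cite{Osgood1}).
For algebraic series, (\ref{strong}) is known as the Gonchar--Chudnovsky conjecture, and Aptekarev and Yattselev \cite{AY} proved it when the branch points are in general position.
In this paper, we ask whether (\ref{strong}) holds for the whole class considered by Kolchin.
The answer is negative, and it remains negative if $C(f)$ is replaced by any function which is $o(\sqrt{h(R)})$.
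We know of no earlier counterexample to (\ref{strong}) in this class.

Let
$$F(q)=1+\cfrac{q}{1+\cfrac{q^2}{1+\cfrac{q^3}{1+\ddots }}}=\sum_{j=0}^{\infty }c_jq^j\in \mathbb{Z}[[q]]$$
be the {\itshape Rogers--Ramanujan continued fraction}.
Our main result determines its error term exactly.

\begin{thm}\label{Main Thm}
The series $F$ is not rational and satisfies an algebraic differential equation of order at most three.
If $R\in \mathbb{C}(q)$ has height $n\geq 1$, then
\begin{equation}\label{sharp}
\ord (F-R)\leq 2n+\lceil \sqrt{n}\, \rceil .
\end{equation}
If $n=m^2$ or $n=m(m+1)$ for a positive integer $m$, then equality holds for exactly one $R$ of height $n$.
Every other non-constant $R$ satisfies $\ord (F-R)\leq 2h(R)$.
\end{thm}

For example, the rational functions
$$1+q,\qquad \frac{1+q+q^2}{1+q^2},\qquad \frac{1+q+q^2+q^3+q^4}{1+q^2+q^3}$$
have heights $1,2,4$, and their orders of contact with $F$ are $3,6,10$.

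Lang's conjectural refinement of Roth's theorem corresponds to an error term $O(\log h(R))$.
Theorem \ref{Main Thm} shows that this refinement also fails in Kolchin's class.
The theorem has the following consequence for Hankel determinants.

\begin{cor}\label{Hankel}
For $n\geq 1$, the determinant $\det (c_{i+j-1})_{1\leq i,j\leq n}$ is nonzero if and only if $n=m^2$ or $n=m(m+1)$ for a positive integer $m$.
\end{cor}

The proofs are short, and their two ingredients are classical.
The first is the modularity of $q^{1/5}/F(q)$, which comes from the identities of Rogers \cite{Rogers} and Klein's theory of the icosahedron (see Duke \cite{Duke}).
The second is the sequence of convergents of $F$, which was studied by Schur \cite{Schur}.
Tasoev \cite{Tasoev} studied rational approximation to real continued fractions of the same shape.
Our contribution is the application of these facts to Kolchin's problem.
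We do not decide (\ref{strong}) for algebraic series or for solutions of linear equations, and our examples are compatible with (\ref{Roth}).

In Section 2, we derive an explicit differential equation.
Section 3 contains the necessary facts on the convergents.
In Section 4, we prove Theorem \ref{Main Thm} and Corollary \ref{Hankel}, and then treat linear forms in several series.

\section{A differential equation of order three}

Put
\begin{gather*}
V(X)=X(X^{10}+11X^5-1),\\
H(X)=X^{20}-228X^{15}+494X^{10}+228X^5+1.
\end{gather*}
For $\tau $ in the upper half-plane $\mathbb{H}$, we write $q=e^{2\pi i\tau }$ and $q^{1/5}=e^{2\pi i\tau /5}$.
Let $j$ be the modular invariant, $\Gamma (5)\subset \mathrm{PSL}_2(\mathbb{Z})$ the principal congruence subgroup of level five, and $X(5)$ the compactification of $\Gamma (5)\backslash \mathbb{H}$.

\begin{prop}\label{modular}
The function $r(\tau )=q^{1/5}/F(q)$ is holomorphic on $\mathbb{H}$ and induces an isomorphism $X(5)\rightarrow \mathbb{P}^1(\mathbb{C})$.
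The twelve cusps correspond to $\infty $ and the zeros of $V$, and
$$j=-\frac{H(r)^3}{V(r)^5}.$$
\end{prop}
\begin{proof}
See \cite{Duke}.
\end{proof}

The next proposition is the classical Schwarzian equation of a modular function, written out for $r$.
We include a proof for completeness.

\begin{prop}\label{equation}
Let $D$ be a nonzero constant multiple of $d/d\tau $.
Then $y=r$ satisfies
\begin{equation}\label{ADE}
V(y)^2\left( 2\,Dy\,D^3y-3(D^2y)^2\right) +H(y)(Dy)^4=0.
\end{equation}
\end{prop}
\begin{proof}
The group $G=\mathrm{PSL}_2(\mathbb{Z})/\Gamma (5)$ acts on the $r$-line by M\"obius transformations.
It permutes the cusps transitively, and its field of invariants is $\mathbb{C}(j)$.
The map $j:X(5)\rightarrow \mathbb{P}^1(\mathbb{C})$ is ramified only over $0,1728,\infty $, with indices $3,2,5$ respectively.
Hence the $G$-invariant quadratic differential $(dj)^2/(j(j-1728))$ has simple zeros at the zeros of $H$, double poles at the cusps, and no other zeros or poles.
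The differential
$$\omega =\frac{H(r)}{2V(r)^2}\,(dr)^2$$
has the same divisor, so it is also $G$-invariant.

Write $\{u,t\}=u'''/u'-\frac{3}{2}(u''/u')^2$ for the Schwarzian derivative of $u$ with respect to $t$.
Since $\Gamma (5)$ acts freely on $\mathbb{H}$, the function $r$ has local inverses $\tau (r)$, and any two of them differ by a M\"obius transformation.
Therefore
$$\sigma =\{\tau ,r\}\,(dr)^2$$
is a single-valued $G$-invariant quadratic differential which is holomorphic outside the cusps.
Near $r=0$, the inverse $\tau (r)$ can be chosen as the sum of $\frac{5}{2\pi i}\log r$ and a holomorphic function.
This gives
$$\{\tau ,r\}=\frac{1}{2r^2}+O\left( \frac{1}{r}\right) .$$
Thus $\sigma /\omega $ takes the value $1$ at $r=0$, and by invariance at every cusp.

It follows that $\sigma /\omega $ belongs to $\mathbb{C}(j)$.
Its only possible poles on $X(5)$ are simple poles at the zeros of $H$.
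At these points the order of a nonzero element of $\mathbb{C}(j)$ is divisible by three.
Hence $\sigma /\omega $ has no poles, and $\sigma =\omega $.
By the chain rule for the Schwarzian derivative,
$$\{r,\tau \}=-\left( \frac{dr}{d\tau }\right) ^2\{\tau ,r\}=-\left( \frac{dr}{d\tau }\right) ^2\frac{H(r)}{2V(r)^2}.$$
This is (\ref{ADE}) for $D=d/d\tau $.
Replacing $D$ by $cD$ multiplies the left-hand side of (\ref{ADE}) by $c^4$.
\end{proof}

\begin{cor}\label{DA}
The series $F,F',F'',F'''$ are algebraically dependent over $\mathbb{C}(q)$.
\end{cor}
\begin{proof}
Take $D=q\,d/dq$.
By (\ref{ADE}), the field $\mathbb{C}(q^{1/5},r,Dr,D^2r)$ is stable under $d/dq$.
It contains $F$, and its transcendence degree over $\mathbb{C}(q)$ is at most three.
\end{proof}

\section{Auxiliary results}

We define polynomials $A_k,B_k\in \mathbb{Z}[q]$ by
\[
\begin{cases}
A_{-1}=1,\ A_0=1,\ A_k=A_{k-1}+q^kA_{k-2}, & k\geq 1,\\
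B_{-1}=0,\ B_0=1,\ B_k=B_{k-1}+q^kB_{k-2}, & k\geq 1.
\end{cases}
\]
For $k\geq 0$, the quotient $R_k=A_k/B_k$ is the $k$-th convergent of $F$.
An induction gives
\begin{gather}
A_k(0)=B_k(0)=1,\label{constant}\\
A_kB_{k-1}-A_{k-1}B_k=(-1)^{k-1}q^{k(k+1)/2}\label{det}
\end{gather}
for all $k\geq 0$.
Put
$$n_k=\left\lfloor \frac{(k+1)^2}{4}\right\rfloor ,\quad k\geq -1.$$
Thus $n_{2m-1}=m^2$ and $n_{2m}=m(m+1)$ for $m\geq 0$.
The sequence $(n_k)_{k\geq 0}$ is strictly increasing, and
\begin{equation}\label{nk}
n_{k+1}=n_{k-1}+k+1,\qquad n_k+n_{k+1}=\frac{(k+1)(k+2)}{2}\qquad (k\geq 0).
\end{equation}

\begin{lem}\label{height}
For $k\geq 0$, the polynomials $A_k$ and $B_k$ are coprime, and
$$\deg B_k\leq \deg A_k=h(R_k)=n_k.$$
If $k$ is odd, then $\deg B_k=n_k-1$.
\end{lem}
\begin{proof}
Coprimality follows from (\ref{constant}) and (\ref{det}).
All coefficients of $A_k$ and $B_k$ are nonnegative, so no cancellation occurs in the recurrences.
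Hence
$$\deg A_k=\max (\deg A_{k-1},\ k+\deg A_{k-2})\qquad (k\geq 1),$$
and (\ref{nk}) gives $\deg A_k=n_k$ by induction.
The coefficients of $A_k-B_k$ are also nonnegative, so $\deg B_k\leq n_k$.
Finally, $\deg B_1=0=n_1-1$.
If $k\geq 3$ is odd and $\deg B_{k-2}=n_{k-2}-1$, then $q^kB_{k-2}$ has degree $n_k-1$, while $\deg B_{k-1}\leq n_{k-1}\leq n_k-1$.
This proves the last assertion.
\end{proof}

\begin{lem}\label{contact}
For $k\geq 0$, we have
$$\ord (F-R_k)=\ord (B_kF-A_k)=n_k+n_{k+1}.$$
In particular, this order is $2m^2+m$ when $k=2m-1$.
\end{lem}
\begin{proof}
By (\ref{constant}), (\ref{det}) and (\ref{nk}), the difference $R_{l+1}-R_l$ has order $n_l+n_{l+1}$.
These orders increase strictly with $l$, and $F-R_k=\sum_{l\geq k}(R_{l+1}-R_l)$.
Multiplication by $B_k$ does not change the order.
\end{proof}

\begin{lem}\label{Liouville}
If $R,S\in \mathbb{C}(q)$ are distinct, then
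$$\ord (R-S)\leq h(R)+h(S).$$
\end{lem}
\begin{proof}
The difference $R-S$ is a quotient of two polynomials, with a nonzero numerator of degree at most $h(R)+h(S)$.
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{Main Thm}]
The assertion on the differential equation is Corollary \ref{DA}.
Let $R$ be a rational function of height $n\geq 0$, and choose $k\geq 0$ with $n_k\leq n<n_{k+1}$.

Suppose that $R\neq R_k$.
Lemmas \ref{height}, \ref{contact} and \ref{Liouville} give
$$\ord (R-R_k)\leq n+n_k<n_{k+1}+n_k=\ord (F-R_k).$$
Consequently,
$$\ord (F-R)=\ord (R-R_k)\leq n+n_k\leq 2n.$$

Suppose that $R=R_k$.
Then $n=n_k$, and Lemma \ref{contact} gives
$$\ord (F-R)=2n+(n_{k+1}-n_k).$$
In both cases the order is finite, so $F$ is not rational.

It remains to compute $n_{k+1}-n_k$ for $k\geq 1$.
If $k=2m-1$, then $n_k=m^2$ and $n_{k+1}-n_k=m$.
If $k=2m$, then $n_k=m(m+1)$ and $n_{k+1}-n_k=m+1$.
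In either case, $n_{k+1}-n_k=\lceil \sqrt{n_k}\, \rceil $.
Thus equality holds in (\ref{sharp}) precisely for $R_1,R_2,\ldots $.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Hankel}]
The determinant vanishes if and only if there is a nonzero polynomial $Q$ of degree less than $n$ for which the coefficients of $q^n,\ldots ,q^{2n-1}$ in $QF$ are zero.
Equivalently, there are polynomials $P,Q$ with
\begin{equation}\label{kernel}
Q\neq 0,\qquad \deg P,\ \deg Q\leq n-1,\qquad \ord (QF-P)\geq 2n.
\end{equation}
If $n_k<n<n_{k+1}$, take $(P,Q)=q^{n-1-n_k}(A_k,B_k)$.
Then $\ord (QF-P)=n-1+n_{k+1}\geq 2n$, so (\ref{kernel}) holds.

If $n=n_k$ and (\ref{kernel}) holds, then
$$QA_k-PB_k=B_k(QF-P)-Q(B_kF-A_k)$$
has degree at most $2n-1$ and order at least $2n$.
Hence $R_k=P/Q$, which is impossible because $h(R_k)=n$.
\end{proof}

We give three further consequences.
The first shows that the constant in front of $\sqrt{n}$ is unbounded among the solutions of a single equation.

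\begin{thm}\label{Thm2}
Let $e$ be a positive integer.
The series $y_e(x)=x^e/F(x^{5e})\in \mathbb{Z}[[x]]$ satisfies {\normalfont (\ref{ADE})} with $D=x\,d/dx$.
There are infinitely many $R\in \mathbb{Q}(x)$ such that
$$\ord (y_e-R)=2h(R)+\sqrt{5e\,h(R)}+e.$$
\end{thm}

The theorems of \cite{Chudnovsky,Osgood2} also apply to linear forms.
If $f_1,\ldots ,f_N\in \mathbb{C}[[x]]$ satisfy linear differential equations and are linearly independent over $\mathbb{C}(x)$, then a nontrivial combination of them with polynomial coefficients of degree at most $h$ has order at most $(N+\varepsilon )h+O(1)$.
For differentially algebraic series, the version of this bound with $\varepsilon =0$ fails for every even $N$.

\begin{thm}\label{Thm3}
Let $d$ be a positive integer.
There exist differentially algebraic series $f_1,\ldots ,f_{2d}\in \mathbb{Q}[[x]]$, linearly independent over $\mathbb{C}(x)$, with the following property.
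For infinitely many $h$, there are $P_1,\ldots ,P_{2d}\in \mathbb{Q}[x]$ of degree at most $h$ such that
$$\ord (P_1f_1+\cdots +P_{2d}f_{2d})=2dh+\sqrt{dh}.$$
\end{thm}

For products of linear forms, as in the Subspace Theorem, there is no restriction on the dimension.
The height $h(\mathbf{p})$ of a vector $\mathbf{p}$ of polynomials without a common factor is the largest degree of its coordinates.

\begin{thm}\label{Thm4}
Let $N\geq 2$, and consider the linearly independent forms
$$L_i(X_0,\ldots ,X_{N-1})=\sum_{l=0}^{i}\binom{i}{l}(-F)^{i-l}X_l,\qquad 0\leq i\leq N-1.$$
There is an infinite set of vectors $\mathbf{p}\in \mathbb{Z}[q]^N$, each without a common factor, such that
$$\sum_{i=0}^{N-1}\ord L_i(\mathbf{p})=Nh(\mathbf{p})+\frac{N}{2}\sqrt{(N-1)h(\mathbf{p})},$$
and such that each proper subspace of $\mathbb{C}(q)^N$ contains at most $N-1$ of them.
\end{thm}

\begin{rem}
All our examples have an error term of order $\sqrt{h}$.
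We do not know whether every non-rational differentially algebraic series satisfies
$$\ord (f-R)\leq 2h(R)+O(\sqrt{h(R)}).$$
We also do not know whether (\ref{strong}) can fail for an equation of order one or two.
\end{rem}

In the remaining proofs, $m$ is a positive integer, $A=A_{2m-1}$ and $B=B_{2m-1}$.
By Lemmas \ref{height} and \ref{contact},
\begin{equation}\label{odd}
\deg A=m^2,\qquad \deg B=m^2-1,\qquad \ord (BF-A)=2m^2+m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm2}]
For $x=\exp (2\pi i\tau /(5e))$, we have $y_e(x)=r(\tau )$, and $x\,d/dx$ is a constant multiple of $d/d\tau $.
Hence Proposition \ref{equation} gives the first assertion.
Put
$$R=\frac{x^eB(x^{5e})}{A(x^{5e})}.$$
The numerator and the denominator are coprime by (\ref{constant}) and Lemma \ref{height}.
By (\ref{odd}), we get $h(R)=5em^2$.
Since $F(0)=A(0)=1$, we also get
$$\ord (y_e-R)=e+5e(2m^2+m)=2h(R)+5em+e,$$
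and $5em=\sqrt{5e\,h(R)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Let $w\in x\mathbb{Q}[[x]]$ be the solution of $w+w^d=x$.
Then $\ord w=1$, and $1,w,\ldots ,w^{d-1}$ is a basis of $\mathbb{C}(w)$ over $\mathbb{C}(x)$.
We take for $f_1,\ldots ,f_{2d}$ the series
$$w^i,\quad w^iF(w)\qquad (0\leq i\leq d-1).$$
They are linearly independent over $\mathbb{C}(x)$ because $F$ is not rational.
The field $\mathbb{C}(w,F(w),F'(w),\ldots )$ is stable under $d/dx$, and it has finite transcendence degree by the proof of Corollary \ref{DA}.
Hence they are differentially algebraic.

Let $m=dl$ with $l\geq 1$, and put $h=dl^2$, so that $m^2=dh$.
For $0\leq i<d$ and $s\geq 0$, the product $w^ix^s$ is a polynomial in $w$ of degree $i+ds$.
Thus every polynomial in $\mathbb{Q}[w]$ of degree at most $dh$ is a $\mathbb{Q}$-linear combination of those products with $s\leq h$.
Applying this to $A(w)$ and $B(w)$, we can write
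$$B(w)F(w)-A(w)=P_1f_1+\cdots +P_{2d}f_{2d},\qquad \deg P_i\leq h.$$
By (\ref{odd}), the order of this series is $2m^2+m=2dh+\sqrt{dh}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
For each $m\geq 1$, put
$$\mathbf{p}=(B^{N-1},AB^{N-2},\ldots ,A^{N-1}).$$
The coordinates have no common factor, and $h(\mathbf{p})=(N-1)m^2$.
The binomial theorem gives $L_i(\mathbf{p})=B^{N-1-i}(A-BF)^i$.
By (\ref{constant}) and (\ref{odd}),
$$\sum_{i=0}^{N-1}\ord L_i(\mathbf{p})=\frac{N(N-1)}{2}(2m^2+m)=Nh(\mathbf{p})+\frac{N}{2}\sqrt{(N-1)h(\mathbf{p})}.$$
The vector $\mathbf{p}$ lies in the hyperplane $\sum_l a_lX_l=0$ if and only if $A/B$ is a root of $\sum_l a_lT^l$.
This nonzero polynomial has at most $N-1$ roots in $\mathbb{C}(q)$, and the convergents $R_{2m-1}$ are distinct.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AY}
A. I. Aptekarev and M. L. Yattselev,
{\itshape The Gonchar--Chudnovskies conjecture and a functional analogue of the Thue--Siegel--Roth theorem},
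Trans. Moscow Math. Soc. {\bfseries 83} (2022), 251--268.

\bibitem{Chudnovsky}
D. V. Chudnovsky and G. V. Chudnovsky,
{\itshape Rational approximations to solutions of linear differential equations},
Proc. Nat. Acad. Sci. U.S.A. {\bfseries 80} (1983), 5158--5162.

\bibitem{Duke}
W. Duke,
{\itshape Continued fractions and modular functions},
Bull. Amer. Math. Soc. (N.S.) {\bfseries 42} (2005), 137--162.

\bibitem{Kolchin}
E. R. Kolchin,
{\itshape Rational approximation to solutions of algebraic differential equations},
Proc. Amer. Math. Soc. {\bfseries 10} (1959), 238--244.

\bibitem{Osgood1}
C. F. Osgood,
{\itshape An effective lower bound on the ``Diophantine approximation'' of algebraic functions by rational functions},
Mathematika {\bfseries 20} (1973), 4--15.

\bibitem{Osgood2}
C. F. Osgood,
{\itshape Sometimes effective Thue--Siegel--Roth--Schmidt--Nevanlinna bounds, or better},
J. Number Theory {\bfseries 21} (1985), 347--389.

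\bibitem{Rogers}
L. J. Rogers,
{\itshape Second memoir on the expansion of certain infinite products},
Proc. London Math. Soc. {\bfseries 25} (1894), 318--343.

\bibitem{Schur}
I. Schur,
{\itshape Ein Beitrag zur additiven Zahlentheorie und zur Theorie der Kettenbr\"uche},
Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1917), 302--321.

\bibitem{Tasoev}
B. G. Tasoev,
{\itshape Rational approximations to certain numbers},
Math. Notes {\bfseries 67} (2000), 786--791.

\bibitem{Uchiyama}
S. Uchiyama,
{\itshape Rational approximations to algebraic functions},
J. Fac. Sci. Hokkaido Univ. Ser. I {\bfseries 15} (1961), 173--192.
\end{thebibliography}

\end{document}
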